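\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\MZ}{\mathcal Z}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dd}{\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Massless propagators through five loops:\\ multiple zeta values to all orders in $\ep$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ep$-expansions of massless propagator master integrals are known to weight sixteen at four loops and to weight nine at five loops, and only multiple zeta values have been seen in them. We prove that this holds to all orders, for every massless propagator integral with at most five loops. The graph may be non-planar, and numerators, subdivergences and $\ep$-dependent indices are allowed. Sector decomposition reduces the problem to a property of the graph hypersurface over the integers. We establish this property for all vacuum graphs with at most six loops, without using a computer.
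\end{abstract}

\section{Introduction}

Sector decomposition began as a method of proof \cite{Hepp} and later became a numerical algorithm \cite{BH,KU}. Tentyukov and Smirnov \cite{TS} used it to check the four-loop massless propagator \emph{master integrals} (MI's) of Baikov and Chetyrkin \cite{BaCh}, and to obtain one or two further orders in $\ep$ numerically. These MI's were then expanded to weight twelve \cite{LSS} and recently to weight sixteen \cite{VKKL}, by fitting high-precision numbers. The five-loop MI's are known to weight nine \cite{five}. All these coefficients lie in the $\QQ$-algebra $\MZ$ of \emph{multiple zeta values} (MZV's).

Less is known to all orders. The coefficients are MZV's at two loops \cite{BW} and for graphs of vertex width three \cite{Brown}. Panzer \cite{Panzer} showed that nothing beyond alternating Euler sums occurs through four loops. His method does not exclude alternating sums for the non-planar graphs, already at three loops, or for the cuts of the cube. This concerns eight of the twelve integrals listed in \cite{TS}: $N_0$, $M_{41}$, $M_{42}$, $M_{45}$, $M_{51}$, $M_{61}$, $M_{62}$ and $M_{63}$. We know of no all-order statement covering the five-loop propagators.

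Here we prove that \emph{all massless propagator integrals with at most five loops have only MZV's in their expansions, to every order in $\ep$}.

We build on several earlier ideas. Motives of graph hypersurfaces and their stratification by rank were studied in \cite{BEK}. Dimensional regularization was related to logarithmic motives in \cite{Marcolli}, and a general theory of such expansions has been announced in \cite{BDFT}. Stembridge \cite{Stem} and Schnetz \cite{Schnetz} found by computer that graph hypersurfaces with at most 12 and 13 edges, respectively, have polynomial point counts. The elimination of a three-valent vertex is used in \cite{Schnetz,BS}. We need the motives themselves, and we need them for graphs with up to 15 edges.

\section{Theoretical background and a criterion for MZV's}

Consider an $l$-loop propagator graph with $n$ lines and Euclidean external momentum $q^2=1$. Let $\mathcal U,\mathcal F$ be its Symanzik polynomials, and put $\mathcal G=\mathcal U+\mathcal F$, $\delta=d/2$ and $\lambda=(a_1,\dots,a_n,\delta)$. Then \cite{LP}
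\begin{gather}
J(a;d)=\int\prod_{i=1}^l\frac{\dd^dk_i}{\pi^{d/2}}\prod_{e=1}^n\frac1{(p_e^2)^{a_e}}
=\frac{\Gamma(\delta)\,M(\lambda)}{\Gamma\big((l+1)\delta-\sum_e a_e\big)\prod_e\Gamma(a_e)},\label{LP}\\
M(\lambda)=\int_\sigma \mathcal G^{-\delta}\prod_e x_e^{a_e}\frac{\dd x_e}{x_e},\qquad \sigma=(0,\infty)^n.\nonumber
\end{gather}
We assume that the Newton polytope of $\mathcal G$ has dimension $n$; otherwise the integral is scaleless and vanishes. A smooth fan refining the normal fan of this polytope gives a sector decomposition (cf.\ \cite{KU}),
\begin{equation}\label{SD}
M(\lambda)=\sum_{\rm sectors}\int_{(0,1]^n}u(t)^{-\delta}\prod_i t_i^{\ell_i(\lambda)}\frac{\dd t_i}{t_i}.
\end{equation}
The $t_i$ are monomial coordinates, the $\ell_i$ are non-zero integral linear forms, and each $u$ is a polynomial that is positive on $[0,1]^n$. This continues $M$ meromorphically in $\lambda$.

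\paragraph{Tate schemes.}
All schemes below are reduced and of finite type over $\ZZ$. We use motives with rational coefficients and their six operations \cite{CD}. Call $\pi:X\to\operatorname{Spec}\ZZ$ \emph{Tate} if $\pi_!\QQ$ lies in the thick subcategory generated by the $\QQ(j)$. Section~3 uses only the following rules.
\begin{itemize}
\item[(T1)] If two of $X$, a closed subset of $X$ and its complement are Tate, so is the third. Products of Tate schemes are Tate.
\item[(T2)] A vector bundle, a torsor under one, or a $\Gm$-torsor is Tate if and only if its base is. A Grassmann bundle over a Tate base is Tate.
\item[(T3)] Let $\beta:E\to E'$ be a map of vector bundles over a Tate base. The total space $\ker\beta$ is Tate if and only if $\ker\beta^\vee$ is.
\end{itemize}
Rule (T1) follows from localization and the K\"unneth formula. It allows inclusion--exclusion, and all our partitions arise by repeatedly splitting off closed subsets. Rule (T2) follows from homotopy invariance and the projective bundle formula. To descend from a $\Gm$-torsor, note that its motive is, up to twist and shift, the cone of the first Chern class acting on the motive of the base. This class is nilpotent, so the motive of the base is a summand of an iterated extension of such cones. For (T3), the scheme $\{(e,e'):\langle\beta e,e'\rangle=1\}\subset E\oplus E'^\vee$ is an affine bundle over both $E\setminus\ker\beta$ and $E'^\vee\setminus\ker\beta^\vee$.

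We quote two theorems.
\begin{itemize}
\item[(A)] The homology objects of the generic fibre of an object of this subcategory lie in the abelian category $\mathrm{MT}(\ZZ)$ of mixed Tate motives over $\ZZ$. Its morphisms are strict for the weight filtration $W$ \cite{Levine,DG}.
\item[(B)] If an object of $\mathrm{MT}(\ZZ)$ has weights $\le0$, then the value of a rational de Rham functional on a rational Betti class lies in $\MZ+i\pi\MZ$. This is Brown's theorem \cite{MTZ} in its effective form; see \cite[Sections 2--3]{SV}.
\end{itemize}

\begin{prop}\label{crit}
Suppose that $X=\{x\in\Gm^n:\mathcal G\ne0\}$ is Tate. Then near each $\lambda_0\in\ZZ^{n+1}$ the function $M$ is a power series in $\lambda-\lambda_0$ with coefficients in $\MZ$, divided by a product of integral linear forms in $\lambda-\lambda_0$.
\end{prop}

\begin{proof}
The form of the denominator follows from (\ref{SD}). By polynomial interpolation it is enough to show that $M(\lambda_0+\ep\nu)=\sum_jM_j\ep^j$ has coefficients in $\MZ$ for all $\nu\in\ZZ^{n+1}$ outside finitely many hyperplanes. The integrand is $\omega f^\ep$, where $\omega$ is an algebraic $n$-form and $f=\mathcal G^{-\nu_{n+1}}\prod x_e^{\nu_e}$ is a unit on $X$ over $\ZZ$. Let $\Lambda$ be the rank-one local system of $\QQ[[\tau]]$-modules on $X(\mathbb C)$ with monodromy $e^{w\tau}$ along a loop on which $f$ winds $w$ times. Chains with coefficients in $\Lambda$ pair with $\omega f^\ep$ when we put $\tau=2\pi i\ep$.

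\emph{Choice of $\nu$.} We require all $\ell_i(\nu)\neq0$. Fix also a smooth compactification of $X_{\mathbb C}$ with simple normal crossing boundary. The units $x_e$ and $\mathcal G$ embed $X$ as a closed subset of a torus, so along each boundary divisor one of them has non-zero order. We may therefore require that $f$ has non-zero order along every boundary divisor.

All local monodromies are then non-trivial. Hence the map from ordinary to locally finite homology with coefficients in $\Lambda$ becomes an isomorphism after inverting $\tau$. The cone of the chain map has finitely generated torsion homology over $\QQ[[\tau]]$, so a power $\tau^\kappa$ acts on it as zero up to homotopy. Consequently, for every $N$, the same power $\tau^\kappa$ kills the kernel of
\begin{equation}\label{lf}
H_n(X,\Lambda/\tau^N)\longrightarrow H_n^{\rm lf}(X,\Lambda/\tau^N).
\end{equation}

\emph{A compact cycle.} The orthant $\sigma$, with the positive branch of $f^\ep$, is a locally finite cycle. We apply the usual regularization of twisted cycles \cite{AK} in each sector. The $i$-th factor $(0,1]$ is replaced by $[\eta,1]$ plus the circle $|t_i|=\eta$ with coefficient $1/(e^{\ell_i(\nu)\tau}-1)$. For small $\eta$ these chains, and the discs inside the circles, avoid $u=0$. The faces $t_i=1$ of adjacent sectors cancel. We obtain a compact cycle $\sigma'$ with $\int_{\sigma'}\omega f^\ep=M(\lambda_0+\ep\nu)$. The cycle $\tau^n\sigma'$ has coefficients in $\Lambda$. Filling in the slit punctured discs shows that it is homologous to $\tau^n\sigma$ as a locally finite cycle.

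\emph{Motives.} Let $\mathcal K$ be the Kummer motive on $\Gm$ over $\ZZ$. It is an extension of $\QQ(0)$ by $\QQ(1)$, with fibre $H_1(\Gm,\{1,z\})$ at $z\neq1$. Put $\mathcal L=f^*\mathrm{Sym}^{N-1}\mathcal K$. This is an iterated extension of the constant motives $\QQ(0),\dots,\QQ(N-1)$ on $X$. Its Betti realization is $\Lambda/\tau^N$, and $\tau$ comes from a morphism $\mathcal L(1)\to\mathcal L$.

Since $X$ is smooth and Tate, both $\pi_!\QQ$ and, by duality, $\pi_*\QQ$ lie in the Tate subcategory. So do $\pi_!\mathcal L$ and $\pi_*\mathcal L$. Betti realization commutes with these operations \cite{Ayoub}. By (A), the map (\ref{lf}) is therefore the realization of a morphism in $\mathrm{MT}(\ZZ)$, obtained from $\pi_!\mathcal L(n)[2n]\to\pi_*\mathcal L(n)[2n]$. Both sides have weights $\le0$, because the ordinary and locally finite homology of $X$ do. The operator $\tau$ lowers weights by two.

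For $j<N$, the coefficient of $\ep^j$ in $\int\omega f^\ep$ is a rational de Rham functional on the left side of (\ref{lf}). Up to a rational factor it is the class of $\omega\wedge\dd\log z_1\wedge\dots\wedge\dd\log z_j$, whose integral over $z_i\in[1,f]$ is $\omega\log^jf$.

\emph{Weights.} The image $\tau^n\sigma$ of $\tau^n\sigma'$ lies in $W_{-2n}$. By strictness it is also the image of a class $\gamma\in W_{-2n}$. With $k=n+\kappa$ we get $\tau^k\sigma'=\tau^\kappa\gamma\in W_{-2k}$. The motive $W_{-2k}$ is the twist by $\QQ(k)$ of a motive with weights $\le0$. Taking $N>j+k$, we conclude from (B) that
\[
(2\pi i)^kM_j\in(2\pi i)^k(\MZ+i\pi\MZ).
\]
Since $M_j$ is real, it lies in $\MZ$.
\end{proof}

\section{All-order results for massless propagators through five loops}

\begin{theorem}\label{main}
Let $J$ be a massless propagator integral with $l\le5$ loops. Its numerator may be any polynomial in the scalar products with rational coefficients. Put $d=2m-2\ep$ and $a_e=n_e+\nu_e\ep$, where $m,n_e\in\ZZ$ and $\nu_e\in\QQ$, and suppose that this line is not contained in the polar set of $J$. Then all Laurent coefficients of $e^{l\gamma_E\ep}J$ at $\ep=0$ lie in $\MZ$.
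\end{theorem}

In particular, this covers all MI's of \cite{TS,BaCh,five}.

For a graph $G$, let $Z_G=H_1(G,\ZZ)$ be its lattice of flows. Let $v_e$ be the linear form $p\mapsto p_e$ on it, and put
\[
Q_G(x)=\sum_ex_e\,v_e\otimes v_e,\qquad R_r(G)=\{x\in\Af^{E(G)}:\rk Q_G(x)=r\}.
\]
Let $R_r^\circ(G)$ be the part where all $x_e\ne0$. Call $G$ \emph{good} if all $R_r(G)$ are Tate.

\begin{theorem}\label{geom}
Every graph with at most six loops is good.
\end{theorem}

The scheme $R_r(G)$ is the disjoint union of the $R_r^\circ(G/D)$ over all sets of edges $D$. So if all proper contractions of $G$ are good, $R_r(G)$ is Tate exactly when $R^\circ_r(G)$ is.

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{geom}]
Join the external vertices by a new edge with parameter $x_0$. The resulting graph $G$ has $l+1$ loops and $\det Q_G=x_0\mathcal U+\mathcal F$. Hence $X\times\Gm\cong R^\circ_{l+1}(G)$, and Proposition~\ref{crit} applies. Near an integer point, the Gamma functions in (\ref{LP}) give $e^{-l\gamma_E\ep}$, linear factors, and a series with coefficients in $\MZ$. Numerators reduce to scalar integrals with integer shifts of $\lambda$ and coefficients in $\QQ[\lambda]$ \cite{Tarasov}.

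Thus $e^{l\gamma_E\ep}J$ is a series over $\MZ$ divided by rational linear forms. Any of these forms that vanishes on the given line divides the series, and the quotient again has coefficients in $\MZ$. We can now restrict to the line.
\end{proof}

The rest of this section proves Theorem~\ref{geom}. We treat first $L\le5$ loops and then $L=6$, each time by induction on the number of edges. All linear algebra is over an arbitrary field, including characteristic two.

\paragraph{Elementary facts.}
A flow $p$ lies in $\ker Q_G$ exactly when $x_ep_e=(\dd\phi)_e$ for a potential $\phi$ on the vertices. If $G$ is connected and all $x_e\neq0$, then $\ker Q_G$ is the kernel of the Laplacian $\Delta$ with conductances $1/x_e$, modulo constants.

Edges that are not bridges fall into \emph{series classes}, on which $v_e$ is constant up to sign. Two edges are in series when they form a cut. A graph with $L\ge2$ loops has at most $3L-3$ classes. The form $Q_G$ depends only on the sums $y_j$ of the $x_e$ over the classes. By Menger's theorem each class is the intersection of the supports of two unit flows, so $Q_G=0$ only if all $y_j=0$.

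For subgraphs $H,H'$, the lattices $Z_H$ and $Z_H+Z_{H'}$ are saturated in $Z_G$, the latter by the Mayer--Vietoris sequence. The flows with a prescribed zero set form a Tate scheme, by inclusion--exclusion.

The rank strata of all symmetric matrices of a given size are Tate. Indeed, the pairs consisting of a matrix and a $k$-dimensional subspace of its kernel form a vector bundle over a Grassmannian. They are also a union of Grassmann bundles over the strata of corank $\ge k$, so descending induction on $k$ applies.

For a subgraph $H\subset G$, extend a basis of $Z_H$ to one of $Z_G$ and write
\[
Q_G=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},\qquad C=Q_H .
\]
The blocks $B$ and $C$ depend only on the edges of $H$. Let $Y_{r,s}\subset\Af^{E(H)}$ be the locus where $\rk C=r$ and $\rk(B|_{\ker C})=s$. Gaussian elimination gives
\begin{equation}\label{block}
\rk Q_G=r+2s+\rk\bar A .
\end{equation}
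Here $\bar A$ is the restriction of $A$ to the annihilator of $B(\ker C)$, plus a form independent of $A$.

\paragraph{Reduction to three-connected graphs.}
Let $H$ be connected and let $e$ be a new edge between two of its vertices. For $H\subset H+e$ we have $s\le1$. On $Y_{r,0}$ we have $\bar A=x_e+\rho$, where the resistance $\rho$ is homogeneous of degree one. Therefore
\begin{equation}\label{two}
\begin{split}
R_r(H)&=Y_{r,0}\sqcup Y_{r,1},\\
R_r(H+e)&\cong Y_{r,0}\sqcup(\Gm\times Y_{r-1,0})\sqcup(\Af^1\times Y_{r-2,1}).
\end{split}
\end{equation}
If $H$ and $H+e$ are good, induction on $r$ shows that all $Y_{r,s}$ are Tate. Suppose that $(H+e)/e$ is also good. Setting $x_e=0$ shows in the same way that $Y_{r,0}\cap\{\rho=0\}$ is Tate. By scaling, so is $Y_{r,0}\cap\{\rho=1\}$.

If $G$ has several blocks, $Q_G$ is a direct sum and $G$ is good by induction. Suppose next that $G$ is two-connected and consists of two parts, each with at least two edges, glued at two vertices. Mark the data of the parts by indices 1 and 2. The rank of $Q_G$ is $r_1+r_2+2$ if some $s_i=1$. Otherwise it is $r_1+r_2$ or $r_1+r_2+1$, according as $\rho_1+\rho_2$ vanishes or not. The locus $\rho_1=-\rho_2\ne0$ is isomorphic to $\Gm\times\{\rho_1=1\}\times\{\rho_2=1\}$. So $G$ is again good.

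Graphs with $L\le2$ are good by Lemma~\ref{inc} below and (T1). It therefore remains to treat simple three-connected graphs. If such a graph has $V$ vertices, then
\begin{equation}\label{excess}
\sum_a(\deg a-3)=2L-2-V .
\end{equation}
For $L\le6$ it follows that there is a three-valent vertex, unless $G=K_5$.

\paragraph{Ranks zero and one.}
These can be treated at any loop order. The greedy count in the next proof is the zero-forcing argument from the theory of minimum rank \cite{ZF}.

\begin{lemma}\label{one}
Let $\Sigma$ be three-edge-connected and let $x\in R_1^\circ(\Sigma)$. Then one of the following holds.
\begin{itemize}
\item $\Sigma$ is a single self-loop.
\item $\Sigma$ consists of three parallel edges, and $\Delta=0$.
\item $\Sigma=K_4$, and $\Delta$ is a multiple of $\alpha\alpha^T$.
\item $\Sigma=K_{3,3}$, and $\Delta=\alpha\beta^T+\beta\alpha^T$.
\end{itemize}
The vectors $\alpha,\beta$ have sum zero. For $K_4$ the support of $\alpha$ is the whole vertex set. For $K_{3,3}$ the supports of $\alpha$ and $\beta$ are the two sides.
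\end{lemma}

\begin{proof}
The form is non-zero on each block, so there is only one block. Assume that it is not a self-loop. The Laplacian has nullity $L$.

Suppose that two edges are parallel, and merge them by adding their conductances. A connected graph with $L'$ loops and non-zero conductances has nullity at most $L'+1$, with equality only if $Q=0$. Hence the conductances do not cancel, and the merged graph has $Q=0$. Each of its series classes then has at least two edges. Any two edges in series must include the merged edge. So $\Sigma$ consists of three parallel edges.

Now let $\Sigma$ be simple. Choose a vertex $a_1$, and call it and its neighbours \emph{covered}. Repeatedly choose a covered vertex $a_i$ with an uncovered neighbour $b_i$, and cover all its neighbours. Let $b_1$ be any neighbour of $a_1$. Suppose that everything is covered after $k$ steps. The submatrix $(\Delta_{a_ib_j})$ is triangular and invertible, so $k\le V-L$. On the other hand, (\ref{excess}) gives
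\[
V\le2+\sum_{i\le k}(\deg a_i-1)\le2k+2L-V.
\]
Equality must hold for all choices. Thus, at every stage, \emph{a covered vertex with two covered neighbours has no uncovered neighbour}.

Take a shortest cycle $a_1\dots a_g$ and begin with $a_1,\dots,a_{g-2}$. Every neighbour of $a_{g-1}$ off the cycle is then adjacent to one of these vertices. This gives a cycle of length at most $\lfloor g/2\rfloor+2$, so $g\le4$.

If $g=3$, any two vertices of a triangle have the same closed neighbourhood. So $\Sigma$ is complete, and $k=1=V-L$ gives $K_4$. If $g=4$, opposite vertices of any four-cycle have the same neighbours. So $\Sigma$ is complete bipartite, and $k=2=V-L$ gives $K_{3,3}$.

For $K_4$ the Laplacian has rank one, as claimed. For $K_{3,3}$ it has rank two. Let $i,i',i''$ be one side and let $j\ne j'$ lie on the other. The minor with rows $i,i',j$ and columns $i,i'',j'$ is $-\Delta_{ii}\Delta_{i'j'}\Delta_{i''j}$. Hence the diagonal vanishes, and the off-diagonal block has rank one.
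\end{proof}

Let $H$ be connected, let $F$ be a set of edges and let $\sim$ be an equivalence relation on the vertices. Put
\[
P(H,F,\sim)=\{(x,p):\ p\in Z_{H-F},\ x_ep_e=(\dd\phi)_e\text{ for some $\phi$ constant on the $\sim$-classes}\}.
\]
Let $P_r$ be the part where $\rk Q_H=r$. The whole scheme $P$ is Tate: once the zero set of $p$ is fixed, rescaling the other $x_e$ by $p_e$ makes it the product of a set of flows and an affine space. We use two operations on these schemes. Both preserve the rank and the non-zero $y_j$.

\emph{Contraction.} Suppose that $x=0$ on a connected subgraph to which at most three other edge-ends are attached. Contract it, merging the $\sim$-classes that meet it. Its intersection with $F$ may separate some of the ends from each other. Since there are at most three ends, this only forces $p$ to vanish on some of them. So the locus is a vector bundle over a scheme $P$ of the contracted graph.

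\emph{Smoothing.} Let $t$ be two-valent with neighbours $a,b$. Replace its two edges by one edge $e$, giving a graph $H_1$, and put $e\in F$ if either of the two was in $F$. One extra parameter $\xi$ remains, with $\phi(t)=\phi(a)+\xi p_e$. If $t$ is equivalent to no other vertex, $\xi$ is free. Otherwise $\xi$ is determined when $p_e\neq0$, and
\begin{equation}\label{smooth}
P(H,F,\sim)\cong\big[P(H_1,F,\sim_1)\setminus P(H_1,F\cup e,\sim_1)\big]\ \sqcup\ \Af^1\times P(H_1,F\cup e,\sim_2).
\end{equation}
Here $\sim_1$ is the restriction of $\sim$, and $\sim_2$ is its restriction after imposing $a\sim t$.

\begin{lemma}\label{inc}
For $r\le1$, every $P_r(H,F,\sim)$ is Tate. In particular, taking $F=E(H)$, so is $R_r(H)$.
\end{lemma}

\begin{proof}
Fix which $y_j$ are non-zero, and suppose that this stratum is not empty. We use induction on the number of edges. Bridges can be contracted at the cost of a factor $\Af^1$.

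Suppose that there is a two-edge cut. The flows inside its two sides are orthogonal for $Q_H$. Since $r\le1$, at a given point of the stratum the flows inside one side lie in $\ker Q_H$. Within this side choose a minimal side $U$ of a two-edge cut. By submodularity of cuts, no edge $e$ inside $U$ belongs to a two-edge cut. So $e$ is the only common edge of two cycles, and one of them stays in $U$ because only two edges leave $U$. Thus $x_e=0$ at this point, and hence on the whole stratum. We contract $U$, smooth the resulting vertex and apply induction.

If there is no such cut, contract all edges with $x_e=0$. This is allowed, because the result $\Sigma$ is a point or one of the graphs of Lemma~\ref{one}, whose degrees are at most three. On $\Sigma$ the conditions $p_e=0$ are equalities of potentials, so we absorb them into $\sim$. For the point, the self-loop and the three parallel edges, the conditions on $x$ and on $\phi$ are independent and the claim is clear.

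For $K_{3,3}$, by (T2), we must consider the triples $(\alpha,\beta,\phi)$ with $\alpha\cdot\phi=\beta\cdot\phi=0$ and $\phi$ constant on the classes. By (T3) we may replace them by the quadruples $(\alpha,\beta,c,c')$ for which $c\alpha+c'\beta$ has sum zero on each class. Fix which of $c,c'$ vanish and rescale. What remains is a torus times the set of nowhere-zero flows on an auxiliary graph, which is Tate. For $K_4$ the argument is the same with $\beta$ omitted.
\end{proof}

\paragraph{Removing a three-valent vertex.}
Let $v$ be a three-valent vertex of $G$ such that $H=G-v$ is connected. Then $H$ has $h=L-2$ loops. The neighbours of $v$ form the set $T=\{t_1,t_2,t_3\}$ of \emph{terminals}, which may coincide. Use the strata $Y_{r,s}$ of $H\subset G$.

The three parameters at $v$ add an arbitrary symmetric $2\times2$ matrix to $A$. The space $\mathcal N=\ker B\cap\ker C$ has dimension $h-r-s$. It consists of the flows in $\ker C$ whose potential is constant on $T$. Write
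\[
P_r=P_r(H,\emptyset,t_1\sim t_2\sim t_3)=\{(x,p):\rk C=r,\ p\in\mathcal N\}.
\]

\begin{lemma}\label{vertex}
\begin{enumerate}
\item[(a)] If $R_r(H)$, $Y_{r,0}$ and $P_r$ are Tate, so are $Y_{r,1}$ and $Y_{r,2}$.
\item[(b)] The $Y_{r,s}$ with $r\le1$ are Tate. The scheme $Y_{2,0}$ is Tate if and only if $R_2(G)$ is.
\item[(c)] If $H$ is good and all $Y_{r,s}$ with $r\le h-2$ are Tate, then $G$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (T3) to $B:\ker C\to\Af^2$ over $R_r(H)$. The kernel of the transpose consists of the zero section, of $Y_{r,0}\times(\Af^2\setminus0)$, and of a $\Gm$-torsor over $Y_{r,1}$. So $Y_{r,1}$ is Tate, and so is the remaining stratum $Y_{r,2}$.

(b) Since $A$ is free, (\ref{block}) partitions each $R_k(G)$ into pieces over the $Y_{r,s}$. For $s=0$ a piece is the product with a rank stratum of symmetric $2\times2$ matrices. For $s>0$ it is built from affine bundles and $\Gm$-torsors. For $k\le2$, one piece is $Y_{k,0}$ itself and the others have $r<k$. Now use Lemma~\ref{inc} and (a) for $k=0$ and $k=1$, and then take $k=2$.

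(c) We have $Y_{h,0}=R_h(H)$. So $P_r$ is Tate for $r\ne h-1$, being a union of vector bundles over Tate strata. Since $P$ is Tate, so is $P_{h-1}$. Away from its zero section it is a $\Gm$-torsor over $Y_{h-1,0}$. Hence $Y_{h-1,0}$ and its complement $Y_{h-1,1}$ in $R_{h-1}(H)$ are Tate. All the pieces described in (b) are now Tate.
\end{proof}

For $L\le5$ we have $h-2\le1$. This proves Theorem~\ref{geom} for $L\le5$, and Theorem~\ref{main} through four loops.

From now on $G$ is simple and three-connected, $L=6$ and $G\ne K_5$. Then $H$ is two-connected with four loops. Only $Y_{2,0}$, $Y_{2,1}$ and $Y_{2,2}$ remain.

\paragraph{Six loops: the stratum of rank two.}

\begin{lemma}\label{ranktwo}
$R_2(G)$ is Tate. Hence $Y_{2,0}$ is Tate for every choice of $v$.
\end{lemma}

\begin{proof}
Let $I$ be the scheme of pairs $(x,K)$, where $K\subset\mathcal N$ is two-dimensional. It is the union of $Y_{2,0}$ and of Grassmann bundles over strata with $r\le1$. By Lemma~\ref{vertex}(b), $I$ is Tate if and only if $R_2(G)$ is. We may therefore choose $v$ as we like. We project $I$ to the Grassmannian $\mathrm{Gr}(2,Z_H)$. The fibres are vector spaces, so it suffices to find Tate strata on which their dimension is constant.

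\emph{Step 1: the fibres.} Let $D$ be the set of edges on which all flows in $K$ vanish. Group the vertices into \emph{clusters} by joining the ends of each edge of $D$, and joining the three terminals. For a cluster $S$ put $Z_S=Z_{H-D-S}$.

A basis of $K$ gives a flow $p$ with values in a plane. A point of the fibre consists of arbitrary $x_e$ for $e\in D$, and of a point $\phi_S$ of the plane for each cluster. The terminal cluster is at the origin, and $\dd\phi$ is parallel to $p$ on each edge outside $D$.

As in statics, we pass to moments. The number $m_e=\phi_S\wedge p_e$ is the same at both ends of $e$, and $m$ is a flow. The flows $z_S=m-\phi_S\wedge p$ lie in $Z_S$ and are congruent modulo $K$. Conversely, any such family $(z_S)$ determines the $\phi_S$. The dimension of the fibre is therefore
\begin{equation}\label{fibre}
|D|+\sum_S\dim(K\cap Z_S)+\dim\bigcap_S(K+Z_S)/K .
\end{equation}

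\emph{Step 2: the strata with $D\ne\emptyset$.} If $Z_{H-D}$ has rank two, then $K=Z_{H-D}$. The stratum is $\operatorname{Spec}\ZZ$, and (\ref{fibre}) does not depend on the characteristic.

Otherwise $D$ is a series class and $Z_{H-D}$ has rank three. Then $K$ is a point of the projective plane $\PP(Z_{H-D}^\vee)$, different from the points $v_e$. Expression (\ref{fibre}) depends only on which $Z_S$ of rank one lie in $K$. Each such condition says that the point $K$ lies on the line spanned by the $v_e$ of the edges at $S$.

For a three-loop graph the points $v_e$ are among those of $K_4$, which are the six vertices of a complete quadrilateral. So the lines are among its four sides and three diagonals. The only incidence in this figure that depends on the characteristic is the concurrence of the three diagonals in characteristic two. Thus, \emph{unless all three diagonals occur, the lines cut the stratum into Tate pieces}.

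Suppose that all three occur. Then all six points are present, so $H-D$ is two-connected apart from isolated vertices, and $D$ is a path. The edges of $H-D$ at one vertex form a minimal cut. They therefore span a point, a side or the whole plane, but never a diagonal. Only two clusters can have more than one vertex, namely those containing $D$ and $T$. This is a contradiction.

\emph{Step 3: the choice of $v$.} Suppose that some three-valent $v$ lies in a triangle, with opposite edge $e$. The part of $I$ with $x_e=0$ is the scheme $I$ of $G/e$. It is Tate by induction and Lemma~\ref{vertex}(b). On the rest, $x_ep_e=0$ forces $e\in D$, and Step~2 applies with one factor $\Af^1$ replaced by $\Gm$. This finishes the proof in that case.

So assume that no three-valent vertex lies in a triangle. We claim that $v$ can be chosen so that
\begin{equation}\label{choice}
Z_{H-T}=0,\quad\text{or every vertex outside $T$ is three-valent.}
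\end{equation}
For cubic $G$ this is clear. Otherwise take $v$ adjacent to a vertex of higher degree. Then $w=\sum_i\deg_Ht_i\ge7$. If $H-T$ has $c$ components, it has $6-w+c$ loops. Each component is adjacent to all three terminals, so $w\ge3c$. A loop is thus possible only if $c=2$ and $w=7$.

In that case one component is a tree. The other has one loop and at most four outgoing edges, so $\sum(\deg a-2)\le4$ over its vertices. Its cycle cannot be a triangle, which would contain a three-valent vertex. So this component is a four-cycle of three-valent vertices. The tree then has three outgoing edges and is a single three-valent vertex. This proves (\ref{choice}).

\emph{Step 4: the fibre dimension for $D=\emptyset$.} The clusters are now $T$ and the single vertices outside $T$, and $\dim(K\cap Z_S)\le1$. Call $S$ \emph{collinear} if $K\cap Z_S\neq0$. This means that the vectors $p_e$ on the edges at $S$ are all parallel. We claim that the set of collinear clusters determines (\ref{fibre}).

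Only the last term needs an argument, and it vanishes if $Z_T=0$. By (\ref{choice}) we may assume that all vertices $a\notin T$ are three-valent. A cycle uses either none or two of the edges at a three-valent vertex $a$. Hence, for every subgraph $H'\subset H$,
\begin{equation}\label{mod}
Z_a+Z_{H'}\ \text{ equals $Z_a$, or $Z_H$, or $Z_{H-e}$ for an edge $e$ at $a$.}
\end{equation}
If $a$ is not collinear, $K+Z_a$ is the whole space. So if no vertex $a\notin T$ is collinear, the last term is $\dim Z_T-\dim(K\cap Z_T)$.

If $a$ is collinear, the last term is 0 or 1. It is 1 exactly when every $K+Z_S$ is the whole space or equals $K+Z_a$. Since $K$ lies in no $Z_{H-e}$, (\ref{mod}) shows that the second alternative means $Z_S\subset Z_a$ and $\dim(K+Z_S)=3$. This proves the claim.

\emph{Step 5: the collinearity loci.} By inclusion--exclusion it remains to treat the locus where $D=\emptyset$ and a given set of clusters is collinear, with no condition on the others. If the edges at two of these clusters share a series class, all these edges carry parallel vectors, and we merge the two edge sets. We obtain edge sets $F_1,\dots,F_k$, no two of which share a series class. Our locus is the part with $D=\emptyset$ of
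\[
\Omega=\{K:\ K\cap Z_j\ne0\text{ for }j=1,\dots,k\},\qquad Z_j=Z_{H-F_j}.
\]

The edges at a vertex of degree at least three lie in different series classes, since they form a minimal cut. Two terminals of degree two in $H$ also lie on different classes: they are not adjacent, and would otherwise separate $G$. So each $F_j$ meets at least three of the at most nine classes. Hence $k\le3$ and $\rk Z_j\le2$.

If $k\le2$, saturation gives a basis of $Z_H$ in which the $Z_j$ are coordinate subspaces. Then $\Omega$ is cut out of the Pl\"ucker quadric by setting some coordinates to zero, so it is Tate.

If $k=3$, each $F_j$ meets exactly three classes. We may then assume that $Z_1=Z_a$ and $Z_2=Z_{a'}$ for three-valent vertices $a,a'\notin T$. In a graph, no four distinct points $v_e$ lie on a line. So (\ref{mod}) shows that $Z_H=Z_1\oplus Z_2$, and the first two conditions define $\PP(Z_1)\times\PP(Z_2)$. If $Z_3$ has rank two, it is complementary to both $Z_1$ and $Z_2$ for the same reason, and $\Omega\cong\PP^1$. If it has rank one, each component of its generator is zero or primitive, and $\Omega$ is $\operatorname{Spec}\ZZ$ or $\PP^1$.

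Finally, the parts of $\Omega$ with $D\neq\emptyset$ are Tate by the argument of Step~2. For $k\le2$ there are at most two lines. For $k=3$, two of the conditions come from single vertices and give no diagonal.
\end{proof}

\paragraph{Six loops: adjacent three-valent vertices.}

\begin{lemma}\label{adj}
If $G$ has two adjacent three-valent vertices, then $G$ is good.
\end{lemma}

\begin{proof}
Call them $v$ and $t_1$. By Lemmas~\ref{vertex} and \ref{ranktwo} it is enough to show that $P_2$ is Tate. Smooth $t_1$ in $H$, which gives a graph $H_1$ with a new edge $e=ab$, and use (\ref{smooth}).

The scheme $P_2(H_1,\emptyset,t_2\sim t_3)$ is a union of vector bundles over the strata $Y_{2,s}$ of $H_1\subset H_1+t_2t_3$. These graphs have at most five loops, so it is Tate by (\ref{two}).

The other terms have the form $P_2(H_1,\{e\},\sim)$. The graph $H'=H_1-e$ is connected and has three loops. Add $a\sim b$ to the relation, and let $\mathcal X$ be the part of $P(H',\emptyset,\sim)$ where $p\ne0$. It is Tate. The part of $P(H_1,\{e\},\sim)$ where $p\neq0$ is $\mathcal X\times\Af^1$.

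Let $\mathcal X_{r,s}\subset\mathcal X$ be the preimages of the strata of $H'\subset H_1$, and pull (\ref{two}) back to $\mathcal X$. For $r\le1$ both left sides are Tate, by Lemma~\ref{inc}. Hence all $\mathcal X_{r,s}$ with $r\le1$ are Tate. On the rest of $\mathcal X$ the kernel of $Q_{H'}$ is spanned by $p$, which has $\phi(a)=\phi(b)$. So the rest is $\mathcal X_{2,0}$, and it too is Tate.

The second line of (\ref{two}) with $r=2$ now shows that the part of $P_2(H_1,\{e\},\sim)$ with $p\ne0$ is Tate. The part with $p=0$ is $R_2(H_1)$.
\end{proof}

\paragraph{Six loops: the four remaining graphs.}
Suppose that no two three-valent vertices are adjacent. By (\ref{excess}) there are at least $2V-10$ of them. Counting edges gives $3(2V-10)\le V+5$, so $V\le7$.

For $V=7$ equality holds and $G=K_{3,4}$. For $V=6$ the complement of $G$ has four edges and degrees at most two, and its vertices of degree two are pairwise adjacent. So the complement is a triangle plus a disjoint edge, or a path of length three plus a disjoint edge. Correspondingly, $G$ is $K_{3,2,1}$ or the octahedron minus an edge. We must also treat $K_5$, which was set aside above.

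\begin{itemize}
\item \emph{The octahedron minus an edge} is planar, and its dual has five loops. The map $x_e\mapsto1/x_e$ identifies the strata $R^\circ$ of equal corank of the two graphs.

\item \emph{$K_5$.} With arbitrary conductances, the reduced Laplacian is the general symmetric $4\times4$ matrix, whose rank strata are Tate. The parts where some conductances vanish are strata $R^\circ$ of proper subgraphs. Hence the $R_r^\circ(K_5)$ are Tate.

\item \emph{$K_{3,4}$ and $K_{3,2,1}$.} Since $R_2(H)$ and $Y_{2,0}$ are Tate, it suffices to treat $Y_{2,2}$. The graph $H$ consists of three trees joining the terminals: three stars, or two stars and a path. Their resistance matrices $A_1,A_2,A_3$ are arbitrary symmetric $2\times2$ matrices, except that $A_3$ is diagonal for the path. The space $\ker C$ is given by $A_1p_1=A_2p_2=A_3p_3$ and $\sum p_i=0$. It maps onto the plane of terminal potentials exactly when the inverses $\Theta_i=A_i^{-1}$ exist and $\sum\Theta_i=0$.

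So $Y_{2,2}$ is the complement of the three loci $\det\Theta_i=0$ in the linear space $\sum\Theta_i=0$. One or two of these conditions give a product of Tate schemes, or else the scheme $\{ab=a'b'=c^2\}$. The latter is Tate, as one sees by separating $c=0$ from $c\neq0$. If all three hold, a non-zero triple has a unique common kernel line. For a given line these triples, together with zero, form a vector space, whose dimension is constant on each of $0$, $\infty$ and $\Gm\subset\PP^1$. By inclusion--exclusion, $Y_{2,2}$ is Tate.
\end{itemize}
This completes the proof of Theorem~\ref{geom}, and with it that of Theorem~\ref{main}.\hfill$\square$

\section{Conclusion}

Through five loops, the expansion of a massless propagator integral about an even dimension never requires constants other than MZV's. This justifies, at every order, the choice of constants in numerical fits such as those of \cite{LSS,VKKL}. The proof does not supply the rational coefficients, which still have to be computed.

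The bound of five loops is expected to be sharp. The $\phi^4$ period $P_{7,11}$ is the value of a finite six-loop propagator integral. It has been evaluated in terms of polylogarithms at sixth roots of unity and is conjecturally not in $\MZ$ \cite{PS}. Theorem~\ref{geom} itself fails at seven loops, where there are graph hypersurfaces whose point counts are not polynomial \cite{Schnetz}.

\end{document}
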